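\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\one}{\mathbf{1}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\off}{\mathcal{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Ex{\mathbb{E}}
\def\e{\mathbf{e}}
\def\h{\mathbf{h}}
\def\rr{\mathbf{r}}
\def\uu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\w{\mathbf{w}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}

\title{Laplacian integral graphs are universal and abundant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every graph on $m$ vertices is an induced subgraph of a connected regular graph on $O(m\log^{12}m)$ vertices whose Laplacian (equivalently, adjacency) eigenvalues are all integers. We also prove that, for large $n$, at least $2^{cn^2/\log n}$ graphs on $n$ vertices are both integral and Laplacian integral. The best earlier bounds known to us are $O(m^2)$ and $2^{\Omega(n\log n)}$, respectively. The order in the first result and the exponent in the second are optimal up to logarithmic factors.
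\end{abstract}

\section{Introduction}

We say that a graph is \emph{integral} when its adjacency spectrum consists of integers, and \emph{Laplacian integral} when its Laplacian spectrum does. The two notions agree for regular graphs. The problem of describing integral graphs was posed in \cite{HS74}, and its Laplacian version has been studied since the 1990s \cite{GM94,JPV26}.

The familiar examples, such as cographs (in the Laplacian case) and Cayley graphs of $\Z_2^k$, are highly structured, and integrality is sometimes known to force structure. Call a graph \emph{indecomposable} if both it and its complement are connected. An indecomposable Laplacian integral graph on $n\geq2$ vertices cannot have prime order \cite{JPV26}. It also cannot have $n$ distinct Laplacian eigenvalues, since its spectrum would then be $S_{n,n}:=\{0,1,\ldots,n-1\}$; this was conjectured in \cite{FKMN05} and recently proved by Johnston \cite{Joh26}. Two basic questions measure how restrictive integrality is in general:

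\begin{question}\label{q:main}
How large must a (Laplacian) integral graph be in order to contain a given graph on $m$ vertices as an induced subgraph? How many (Laplacian) integral graphs of order $n$ are there?
\end{question}

For the first question, the Sidon set construction of \cite{BS85} embeds every graph in a Cayley graph of $\Z_2^k$ with $O(m^2)$ vertices. Symmetric constructions cannot do much better, since most graphs do not embed in any vertex-transitive graph on fewer than $cm^2/\log^2m$ vertices \cite{BS85}. For the second question, the proportion of graphs that are integral was shown to be at most $2^{-\Omega(n)}$ in \cite{AABS09} and at most $2^{-\Omega(n^{3/2})}$ in \cite{CW16}. The largest families that we know of in the literature, such as Latin square graphs, have $2^{\Theta(n\log n)}$ members.

We answer both questions up to logarithmic factors (in the exponent, for the second one). In each case, the trivial bound turns out to be close to the truth.

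\begin{theorem}\label{thm:universal}
Every graph on $m\geq2$ vertices is an induced subgraph of an indecomposable regular integral graph on $O(m\log^{12}m)$ vertices.
\end{theorem}

\begin{theorem}\label{thm:count}
There is a constant $c>0$ such that, for every sufficiently large multiple $n$ of $4$, there are at least $2^{cn^2/\log n}$ nonisomorphic indecomposable regular integral graphs of order $n$. They can be chosen to share a single spectrum, which has at most six distinct values, and just four if $n$ is a power of $2$.
\end{theorem}

The next result carries both phenomena over to graphs whose spectrum is close to $S_{n,n}$.

\begin{theorem}\label{thm:distinct}
Let $s$ be a sufficiently large integer and let $n=2s^4+3s^3+2s^2+2s+1$. Every Laplacian integral graph of order $k\leq n/2$ is an induced subgraph of an indecomposable Laplacian integral graph of order $n$ with at least $n-k-O(n^{3/4})$ distinct Laplacian eigenvalues.
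\end{theorem}

\subsection{Proof overview}

Both main theorems come from wide matrices $B$ with entries $\pm1$. The graphs that we build from $B$ have spectra that depend on it only through its Gram matrix $BB^T$, so our task is to control $BB^T$ exactly while keeping $B$ almost square.

Section~\ref{part:embed} proves Theorem~\ref{thm:universal}. Its main tool is Theorem~\ref{thm:gram}, which realizes a very general class of integer matrices as such Gram matrices. Section~\ref{part:count} proves Theorem~\ref{thm:count} by analyzing a random process that builds a matrix with orthogonal rows. Neither section uses the other. Theorem~\ref{thm:universal} already gives $2^{n^{2-o(1)}}$ integral graphs; the purpose of Section~\ref{part:count} is to reduce the loss in the exponent to a single logarithm. Section~\ref{sec:distinct} proves Theorem~\ref{thm:distinct}.

\subsection{Consequences of our results}

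Adding up to three isolated or dominating vertices to the graphs of Theorem~\ref{thm:count} covers all large orders $n$. The numbers of integral graphs, of Laplacian integral graphs, and of connected Laplacian integral graphs of order $n$ thus all lie between
\[
2^{\Omega(n^2/\log n)}\qquad\text{and}\qquad 2^{n^2/2}.
\]
The last two are the functions $l(n)$ and $cl(n)$ that were computed for $n\leq13$ in \cite{JPV26}. Connected regular graphs with four distinct eigenvalues are walk-regular \cite{vD95}, so the same bounds hold for walk-regular graphs when $n$ is a power of $2$. Regular integral graphs have periodic quantum walks \cite{God11}, so every graph is an induced subgraph of a periodic graph of almost linear order.

Theorem~\ref{thm:distinct} limits how far the result of \cite{Joh26} can be extended. Taking $k=1$ gives indecomposable Laplacian integral graphs whose spectrum misses only $O(n^{3/4})$ members of $S_{n,n}$. Taking $k=\lfloor n/\log n\rfloor$ gives $2^{\Omega(n^2/\log^3n)}$ such graphs that miss only $o(n)$ members, because each graph of order $n$ has at most $2^n$ induced subgraphs.

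We do not determine the correct powers of the logarithms. In particular, it remains open whether the number of integral graphs is $2^{o(n^2)}$. If it is, then the order in Theorem~\ref{thm:universal} cannot be reduced to $O(m)$.

\section{Preliminaries}

\subsection{Notation and terminology}

Graphs are finite and simple. Logarithms are natural, and implied constants are absolute. Vectors are written in bold, $\one$ and $J$ are the all-ones vector and matrix, and $\e_k$ is a standard basis vector. We use $\|\cdot\|$ for the Euclidean and operator norms, and $M\succeq M'$ means that $M-M'$ is positive semidefinite.

A \emph{sign matrix} has all entries in $\{-1,1\}$, and a \emph{signature matrix} is a diagonal matrix with diagonal entries in $\{-1,1\}$. If $s$ is a power of $2$, then $H_s$ is the Kronecker power of $H_2:=\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$ of order $s$. It is a symmetric sign matrix with $H_s^2=sI$.

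For any matrix $B$, let $\off(B)$ be the matrix obtained from $BB^T$ by setting its diagonal to zero. Placing matrices side by side gives
\[
\off\big([B_1\mid B_2]\big)=\off(B_1)+\off(B_2).
\]
Note that setting the diagonal of a matrix to zero at most doubles its norm.

A random vector $\x$ is \emph{$\sigma$-subgaussian} if $\Ex\,e^{\h^T\x}\leq e^{\sigma^2\|\h\|^2/2}$ for all real $\h$. A concatenation of independent $\sigma$-subgaussian vectors is $\sigma$-subgaussian.

\subsection{Some standard facts about random matrices}

The unit sphere of $\R^v$ has a $1/4$-net with at most $9^v$ points, and $\|X\|\leq2\max\x^TX\y$, where $\x$ and $\y$ range over such nets \cite[Chapter~4]{Ver18}.

\begin{lemma}\label{lem:random}
Let $X$ be a random $v\times b$ matrix with independent $\sigma$-subgaussian rows, and let $\x$ be uniformly distributed on the sign vectors of a given length and sum. Then:
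\begin{itemize}
\item[(a)] $\Ex\|X\|=O\big(\sigma\sqrt{v+b}\big)$.
\item[(b)] $\Ex\|\off(X)\|=O\big(\sigma^2\sqrt{v(v+b)}\big)$.
\item[(c)] $\x-\Ex\x$ is $\sqrt8$-subgaussian.
\end{itemize}
\end{lemma}

\begin{proof}
Part~(a) holds because $\|X\|/2$ is at most the maximum of $9^{v+b}$ random variables that are $\sigma$-subgaussian.

For part~(b), let $\Pi$ be a diagonal matrix with independent uniform entries from $\{0,1\}$. Then $\off(X)=4\Ex_\Pi\big[(I-\Pi)XX^T\Pi\big]$. Given $\Pi$ and $\Pi X$, the $v\times v$ matrix in brackets has independent $\sigma\|\Pi X\|$-subgaussian rows. Now apply part~(a) twice.

For part~(c), let $\x'$ be an independent copy of $\x$. Match the positions where $\x-\x'$ is positive with those where it is negative, uniformly at random. Given the unordered matched pairs $\{i,j\}$, we have $\h^T(\x-\x')=\sum\pm2(h_i-h_j)$ with independent uniform signs. Hence $\Ex\,e^{\h^T(\x-\x')}\leq e^{4\|\h\|^2}$, and Jensen's inequality gives the claim.
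\end{proof}

We also need the Gram--Schmidt walk of Bansal, Dadush, Garg, and Lovett.

\begin{theorem}[\cite{BDGL19}]\label{thm:GS}
Let $\vv_1,\ldots,\vv_b$ be real vectors of norm at most $1$, and let $\y\in[-1,1]^b$. There is a random $\x\in\{-1,1\}^b$ for which $\sum_k(x_k-y_k)\vv_k$ is $O(1)$-subgaussian.
\end{theorem}

\begin{lemma}\label{lem:round}
Let $R$ be a real $v\times b$ matrix whose columns have norm at most $\rho>0$.
\begin{itemize}
\item[(a)] There is a matrix $X$ with entries in $[-1,1]$ such that $R+X$ is an integer matrix, $\|X\|=O(\sqrt{v+b})$, and $\|XR^T\|=O(\rho\sqrt v)$.
\item[(b)] If $R$ has entries in $[-1,1]$, there is a matrix $X$ with the same two norm bounds such that $R+X$ is a sign matrix.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:GS} independently for each row $i$, with $\vv_k=(\e_k,R\e_k/\rho)/\sqrt2$. For part~(a), take $y_k=2(R_{i,k}-\lfloor R_{i,k}\rfloor)-1$ and $X_{i,k}=(x_k-y_k)/2$. For part~(b), take $y_k=R_{i,k}$ and $X_{i,k}=x_k-y_k$. The rows of $X$ are $O(1)$-subgaussian and those of $XR^T$ are $O(\rho)$-subgaussian. Lemma~\ref{lem:random}(a) and Markov's inequality finish the proof.
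\end{proof}

\subsection{From matrices to graphs}

The following lemma is a variant of the usual passage from a signed graph to its double cover (see \cite{BL06}, for example).

\begin{lemma}\label{lem:graph}
Let $S$ and $T$ be nonzero symmetric $N\times N$ matrices with entries in $\{-1,0,1\}$. Suppose that exactly one of them is nonzero in each position, and that $T_{i,i}=-1$ for all $i$. Put $\uu=(1,1,-1,-1)^T$ and $\w=(1,-1,1,-1)^T$. Then
\[
A:=\tfrac12\big(J+S\otimes\uu\uu^T+T\otimes\w\w^T\big)
\]
is the adjacency matrix of an indecomposable $2N$-regular graph $G(S,T)$ of order $4N$. Its spectrum consists of $2N$, the eigenvalues of $2S$ and of $2T$, and additional zeros.
\end{lemma}

\begin{proof}
The matrix $A$ is symmetric, with entries in $\{0,1\}$ and zero diagonal. The claims about its degree and spectrum hold because $\one,\uu,\w\in\R^4$ are orthogonal and have squared norm $4$. Every component has more than $2N$ vertices, so the graph is connected. Its complement is $(2N-1)$-regular, so it can be disconnected only if $G(S,T)=K_{2N,2N}$. This is impossible since $A$ has rank at least $3$.
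\end{proof}

\section{Part 1: Embedding an arbitrary graph}\label{part:embed}

\subsection{An overview of the embedding}

If a sign matrix $B$ has $b$ columns, then $BB^T=bI+\off(B)$, so $\off(B)\succeq-bI$. The main step toward Theorem~\ref{thm:universal} is an approximate converse.

\begin{theorem}\label{thm:gram}
There is a constant $c_1$ with the following property. Let $N=2^d$ be sufficiently large. Let $E$ be a symmetric matrix of order at most $N$, with zero diagonal and entries in $4\Z$, such that $E\succeq-NdI$. If $b\geq c_1Nd^6$ is a multiple of $N$, then $bI+E=BB^T$ for some sign matrix $B$ with $b$ columns.
\end{theorem}

To prove it, we split the rows into two halves and add columns that give the correct inner products between the halves. These columns disturb the inner products within the halves. We then repeat the procedure inside both halves at once, using columns that leave the inner products between them unchanged. After $d$ rounds every entry is correct. The difficulty is to keep the disturbances small enough for the later rounds to absorb them.

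To embed a graph, we encode it in a symmetric matrix $\widehat C$ with entries in $\{-1,0,1\}$. We then find a matrix $\Gamma$ whose eigenvalues are perfect squares and which is sufficiently larger than $\widehat C^2$, and we use Theorem~\ref{thm:gram} to write $\Gamma=\widehat C^2+2BB^T$.

\subsection{Prescribing inner products between two sets of rows}

We first expand an integer matrix into small ``digits'', with the stages of the fast Hadamard transform as place values. The idea is related to the coin-weighing matrices of \cite{Lin65,CM66} and the gadget matrices of \cite{MP12}.

\begin{lemma}\label{lem:digits}
Let $N=2^d$ and $s=2^\ell$, where $0\leq\ell<d$. For $0\leq t<d$, define
\[
g_t:=2^{\max\{t-\ell,0\}}\qquad\text{and}\qquad P_t:=H_{2^{\min\{t,\ell\}}}\otimes I\in\R^{s\times s}.
\]
Let $M$ be an $s\times s$ integer matrix with $\|M\|\leq\mu N$, where $\mu\geq1$. Then
\[
M=\sum_{t=0}^{d-1}g_t\Delta P_tY_t,
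\]
where $\Delta$ is a signature matrix and each $Y_t$ is an integer matrix with norm $O(\mu\sqrt s)$ and entries of size $O(\mu\sqrt d)$.
\end{lemma}

\begin{proof}
We have $g_0P_0=I$ and $g_{t+1}P_{t+1}=g_tP_tQ_t$, where $Q_t=I_{2^t}\otimes H_2\otimes I$ if $t<\ell$, and $Q_t=2I$ otherwise. Define $R_t:=(g_tP_t)^{-1}\Delta M$, so that $R_t=Q_tR_{t+1}$. The matrix $R_{d-1}=(2/N)H_s\Delta M$ has norm at most $2\mu\sqrt s$. If $\Delta$ is uniformly random, then each of its at most $4^d$ entries is $2\mu$-subgaussian. We can thus fix $\Delta$ so that all of these entries are $O(\mu\sqrt d)$.

By Lemma~\ref{lem:round}(a), there are integer matrices $V_t=R_t+X_t$, where $X_t$ has entries in $[-1,1]$ and norm $O(\sqrt s)$. Since $R_0$ has integer entries, we take $X_0=0$. Set $Y_{d-1}:=V_{d-1}$ and
\[
Y_t:=V_t-Q_tV_{t+1}=X_t-Q_tX_{t+1}\qquad(0\leq t<d-1).
\]
These matrices satisfy the stated bounds, and $\sum_tg_tP_tY_t$ telescopes to $V_0=\Delta M$.
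\end{proof}

Next, we turn each digit into a string of signs.

\begin{lemma}\label{lem:spread}
Let $K$ be a positive integer and let $Y$ be an $s\times s$ integer matrix with entries in $[-K,K]$. There is an $s\times2Ks$ sign matrix $\widehat Y$ such that
\[
(I_s\otimes\one_{2K}^T)\widehat Y^T=2Y\qquad\text{and}\qquad\|\off(\widehat Y)\|=O\big(\|Y\|^2/K+s\sqrt K\big).
\]
\end{lemma}

\begin{proof}
Independently replace each entry $y$ of $Y^T$ by a uniformly random row of $2K$ signs with sum $2y$. This gives the first identity. Write $\widehat Y=\frac1KY^T\otimes\one^T+X$. Then $X(I\otimes\one)=0$, so
\[
\widehat Y\widehat Y^T=\tfrac2KY^TY+XX^T.
\]
The rows of $X$ are independent and $\sqrt8$-subgaussian by Lemma~\ref{lem:random}(c), so Lemma~\ref{lem:random}(b) gives the bound.
\end{proof}

\subsection{Prescribing all inner products}

We begin with a version of Theorem~\ref{thm:gram} in which the eigenvalues of $E$ are bounded on both sides.

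\begin{proposition}\label{prop:small}
Let $N=2^d\geq2$, and let $E$ be a symmetric $N\times N$ matrix with zero diagonal, entries in $4\Z$, and $\|E\|\leq Nd^3$. Then $E=\off(B)$ for a sign matrix $B$ whose number of columns is $O(Nd^6)$ and is a multiple of $N$.
\end{proposition}

\begin{proof}
Let $D:=\kappa d$ and $K:=D^4$, where $\kappa$ is a large integer constant. Until the final count of columns, no implied constant depends on $\kappa$. Say that a symmetric $N\times N$ matrix has \emph{level $\ell$} if it has even entries and zero diagonal, and is block diagonal with blocks of order $2^\ell$.\medskip

\noindent\textbf{Step 1: Lowering the level.} Let $0\leq\ell<d$, $s:=2^\ell$, and $p:=N/(2s)$. Suppose that $E_{\ell+1}$ has level $\ell+1$ and $\|E_{\ell+1}\|\leq ND^3$. We construct an $N\times dKN$ matrix $W_\ell$ with entries in $\{-1,0,1\}$ such that $E_\ell:=E_{\ell+1}-\off(W_\ell)$ has level $\ell$ and
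\begin{equation}\label{eq:growth}
\|E_\ell\|\leq\|E_{\ell+1}\|+O\big((\ell s+N)D^2\big).
\end{equation}

For $1\leq i\leq p$, write the upper right $s\times s$ quarter of the $i$th diagonal block of $E_{\ell+1}$ as $2M_i$. Apply Lemma~\ref{lem:digits} to $M_i$ with $\mu=D^3$ to get $\Delta_i$ and $Y_{i,t}$. The entries of $Y_{i,t}$ have size $O(D^3\sqrt d)$, which is at most $K$ when $\kappa$ is large. Lemma~\ref{lem:spread} then gives $\widehat Y_{i,t}$ with $\|\off(\widehat Y_{i,t})\|=O(sD^2)$. Define
\[
U_{i,t}:=\begin{bmatrix}(\Delta_iP_t)\otimes\one_{2K}^T\\ \widehat Y_{i,t}\end{bmatrix},
\quad\text{so that}\quad
U_{i,t}U_{i,t}^T=\begin{bmatrix}2^{\min\{t,\ell\}+1}KI&2\Delta_iP_tY_{i,t}\\ 2(\Delta_iP_tY_{i,t})^T&\widehat Y_{i,t}\widehat Y_{i,t}^T\end{bmatrix}.
\]

The number $g_t$ divides $p$, and the $p\times p$ matrix $Q:=H_{g_t}\otimes I$ satisfies $QQ^T=g_tI$. Let $W_{\ell,t}$ be the $N\times KN$ block matrix whose $(i,j)$-block is $Q_{i,j}U_{i,t}$. Then
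\[
W_{\ell,t}W_{\ell,t}^T=\bigoplus_{i=1}^pg_tU_{i,t}U_{i,t}^T.
\]
Set $W_\ell:=[W_{\ell,0}\mid\cdots\mid W_{\ell,d-1}]$. The $i$th diagonal block of $\off(W_\ell)$ has upper left quarter $0$, upper right quarter $2M_i$, and lower right quarter $\sum_tg_t\off(\widehat Y_{i,t})$. The last of these has even entries, since sign vectors of even length have even inner products. Thus $E_\ell$ has level $\ell$. Each $s\times s$ diagonal block of $E_{\ell+1}$ has norm at most $\|E_{\ell+1}\|$, and $s\sum_tg_t\leq\ell s+N$, so Inequality~\eqref{eq:growth} holds.\medskip

\noindent\textbf{Step 2: Filling in the zeros.} The matrix $W:=[W_{d-1}\mid\cdots\mid W_0]$ will have $d^2KN$ columns. The positions of its zeros depend only on $d$ and $K$, and they agree in columns $2k-1$ and $2k$ for every $k$. Before running Step~1, we can therefore choose a matrix $Z$ that has entries $\pm1$ in these positions and $0$ elsewhere, with columns $2k-1$ and $2k$ equal. Then $\off(Z)$ has even entries. By choosing the signs at random and using Lemma~\ref{lem:random}(b), we can arrange that $\|\off(Z)\|=O(dND^2)$.

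Now apply Step~1 for $\ell=d-1,\ldots,0$, starting from $E_d:=E/2-\off(Z)$. We have $\|E_d\|=O(dND^2)$ and $\sum_\ell(\ell2^\ell+N)\leq2dN$. As long as Step~1 applies, Inequality~\eqref{eq:growth} thus gives
\[
\|E_\ell\|=O(dND^2)=O(ND^3/\kappa).
\]
This is at most $ND^3$ for large $\kappa$, so Step~1 applies at every level. A matrix of level $0$ is zero, so $\off(W)=E_d$. Finally, $B:=[W+Z\mid W-Z]$ is a sign matrix with $\off(B)=2\off(W)+2\off(Z)=E$, and it has $2d^2KN=O(Nd^6)$ columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gram}]
By padding $E$ with zeros and deleting the extra rows of $B$ afterward, we may assume that $E$ has order $N$. Write $(E+NdI)/4=R_0R_0^T$ with $R_0$ square. Its rows have squared norm $Nd/4$. For a random signature matrix $\Delta$, each entry of $R_1:=R_0\Delta H_N/\sqrt N$ is $O(\sqrt d)$-subgaussian. We can thus fix $\Delta$ so that all entries lie in $[-k,k]$ for a positive integer $k=O(d)$.

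Let $R$ consist of $k^2$ copies of $R_1/k$ placed side by side. Its entries lie in $[-1,1]$, and $\off(R)=E/4$. Lemma~\ref{lem:round}(b) with $\rho=\sqrt N$ gives a sign matrix $B_0=R+X$ with
\[
\|B_0B_0^T-RR^T\|\leq2\|XR^T\|+\|X\|^2=O(Nd^2).
\]
For large $d$, Proposition~\ref{prop:small} therefore gives a sign matrix $B_1$ with $\off(B_1)=E-4\off(B_0)$. Let $B$ consist of four copies of $B_0$, one copy of $B_1$, and enough copies of $H_N$ to reach $b$ columns.
\end{proof}

\subsection{An upper bound with square eigenvalues}

A graph on $m$ vertices can have eigenvalues much larger than $\sqrt m$, and then no suitably small scalar matrix can serve as $\Gamma$. We deal with this by rounding the scaled eigenvectors to integer vectors and then extending them so that they are exactly orthogonal.

\begin{lemma}\label{lem:majorant}
There is a constant $c_2$ with the following property. Let $m$ be odd and sufficiently large, and let $C_0$ be a symmetric $m\times m$ matrix with entries in $\{-1,0,1\}$. There is an odd integer $v=\Theta(m\log^6m)$ such that, for each integer $0\leq\theta\leq m$, some $m\times v$ integer matrix $V$ satisfies the following:
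\begin{itemize}
\item[(a)] Every eigenvalue of $V^TV+\theta^2I$ is a perfect square.
\item[(b)] Every diagonal entry of $V^TV$ is at most $c_2m$.
\item[(c)] $(C_0\oplus0)^2\preceq V^TV+O(v)I$, where $C_0\oplus0$ has order $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an orthogonal matrix $U$ that diagonalizes $C_0$, and set $R:=U^TC_0$. The rows of $R$ are orthogonal and have norm at most $m$, while its columns have norm at most $\sqrt m$. Lemma~\ref{lem:round}(a) gives an integer matrix $Y=R+X$ with $\|X\|=O(\sqrt m)$ and $\|XR^T\|=O(m)$. It follows that $\|\off(Y)\|=O(m)$.

Apply Theorem~\ref{thm:gram} to $-4\off(Y)$, with $m\leq N<2m$. We get a sign matrix $Z$ with an even number $b_0=\Theta(m\log^6m)$ of columns, such that $ZZ^T=b_0I-4\off(Y)$. The rows of $[2Y\mid Z]$ are then orthogonal, with squared norms $\rho_i=O(m^2)$. Define $v:=5m+b_0$.

Given $\theta$, choose integers $0\leq\delta_i=O(m)$ for which $\rho_i+\delta_i+\theta^2$ is a perfect square. By Lagrange's four-square theorem, there is an $m\times4m$ integer matrix $Z'$ whose rows have disjoint supports and squared norms $\delta_i$. Set $V:=[2Y\mid Z\mid Z']$. The nonzero eigenvalues of $V^TV$ are the numbers $\rho_i+\delta_i$, which proves part~(a). Every column of $Y$, $Z$, and $Z'$ has squared norm $O(m)$, which proves part~(b).

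Finally, $\|V-[2R\mid0\mid0]\|=O(\sqrt v)$ and $R^TR=C_0^2$. Every unit vector $\x$ thus satisfies $\|(C_0\oplus0)\x\|\leq\frac12\|V\x\|+O(\sqrt v)$, and squaring proves part~(c).
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $F$ be a graph on $m$ vertices. After adding isolated vertices, we may assume that $m$ is large and odd. Let $C_0$ have zero diagonal, entry $1$ at each edge of $F$, and entry $-1$ at each nonedge. Take $v$ from Lemma~\ref{lem:majorant}. Extend $C_0$ to a symmetric $v\times v$ matrix $C$ with zero diagonal and all other entries $\pm1$. By choosing the new entries at random and applying Lemma~\ref{lem:random}(a) to those above the diagonal, we can arrange that $\|C-(C_0\oplus0)\|=O(\sqrt v)$.\medskip

\noindent\textbf{Step 1: Choosing the parameters.} Let $N=2^d$ satisfy $16v\leq N<32v$, and let $b$ be the least multiple of $N$ with $b\geq c_1Nd^6$. Then $b=\Theta(m\log^{12}m)$. Let $\theta$ be the largest integer with
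\[
32\theta^2\leq\frac b{16}+\frac{v-1}2-2c_2m.
\]
Since $\theta=O(\sqrt b)$, we have $\theta\leq m$, so Lemma~\ref{lem:majorant} provides a matrix $V$. By part~(c) of that lemma,
\begin{equation}\label{eq:dominate}
C^2\preceq2(C_0\oplus0)^2+O(v)I\preceq4V^TV+O(v)I.
\end{equation}
By part~(b), the right-hand side of the following equation is a nonnegative integer of size $O(m)$ for every $i$. We can thus choose integers $x_{i,k}=O(\sqrt m)$ with
\begin{equation}\label{eq:four}
\sum_{k=1}^4x_{i,k}^2=\frac b{16}+\frac{v-1}2-32\theta^2-2[V^TV]_{i,i}.
\end{equation}

\noindent\textbf{Step 2: Building the Gram matrix.} We use the integers $x_{i,k}$ to make the diagonal constant. Define $v\times v$ matrices $\Gamma_1,\ldots,\Gamma_{16}$ as follows:
\begin{itemize}
\item $\Gamma_1:=4(V^TV+\theta^2I)$.
\item For $1\leq k\leq4$, the matrices $\Gamma_{2k}$ and $\Gamma_{2k+1}$ are diagonal, with $i$th diagonal entries $(2\theta+x_{i,k})^2$ and $(2\theta-x_{i,k})^2$, respectively.
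\item $\Gamma_t:=4\theta^2I$ for $10\leq t\leq16$.
\end{itemize}
Let $\h_1=\one,\h_2,\ldots,\h_{16}$ be the columns of $H_{16}$, and set
\[
\Gamma:=16\sum_{t=1}^{16}\Gamma_t\otimes\h_t\h_t^T,\qquad\widehat C:=C\otimes J_{16},\qquad E:=\tfrac12\big(\Gamma-\widehat C^2\big)-bI.
\]
The eigenvalues of $\Gamma$ are $256$ times those of the matrices $\Gamma_t$, so they are perfect squares. Equation~\eqref{eq:four} gives $\sum_t[\Gamma_t]_{i,i}=b/8+v-1$. Also, $\widehat C^2=16C^2\otimes J_{16}$ and $[C^2]_{i,i}=v-1$. Hence $E$ has zero diagonal and entries in $8\Z$. Since $\sum_t\h_t\h_t^T=16I$, we have
\[
E=(512\theta^2-b)I+8(4V^TV-C^2)\otimes J_{16}+8\sum_{t=2}^{9}(\Gamma_t-4\theta^2I)\otimes\h_t\h_t^T.
\]
The first term has norm $O(v)$, and the last has norm $O(\theta\sqrt m+m)=O(v)$. Together with Inequality~\eqref{eq:dominate}, this shows that $E\succeq-O(v)I\succeq-NdI$ for large $m$. Theorem~\ref{thm:gram} now gives a $16v\times b$ sign matrix $B$ with
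\[
\Gamma=\widehat C^2+2BB^T.
\]

\noindent\textbf{Step 3: Building the graph.} Define matrices of order $32v+b$ by
\[
S:=\begin{bmatrix}\widehat C&0&B\\0&-\widehat C&B\\B^T&B^T&0\end{bmatrix}
\qquad\text{and}\qquad
T:=-\begin{bmatrix}I_v\otimes J_{16}&J&0\\J&I_v\otimes J_{16}&0\\0&0&J_b\end{bmatrix}.
\]
They satisfy the hypotheses of Lemma~\ref{lem:graph}. The eigenvalues of $T$ are $0$, $-16$, $-16\pm16v$, and $-b$. The orthogonal change of coordinates $(\x,\y,\z)\mapsto\big((\x+\y)/\sqrt2,(\x-\y)/\sqrt2,\z\big)$ turns $S$ into
\[
\begin{bmatrix}0&M\\M^T&0\end{bmatrix},\qquad\text{where }M:=\big[\widehat C\mid\sqrt2B\big].
\]
Since $MM^T=\Gamma$, the eigenvalues of $S$ are integers too. Thus $G(S,T)$ is an indecomposable regular integral graph of order $4(32v+b)=O(m\log^{12}m)$. Its adjacency matrix has $(J+S+T)/2$ as a principal submatrix. This in turn has $(J+C_0-I)/2$ as a principal submatrix, which is the adjacency matrix of $F$.
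\end{proof}

\section{Part 2: Counting integral graphs}\label{part:count}

\subsection{An overview of the counting argument}

A \emph{partial Hadamard matrix} is a sign matrix with orthogonal rows. Theorem~\ref{thm:count} will follow from Lemma~\ref{lem:graph} and the following bound.

\begin{proposition}\label{prop:hadamard}
There is a constant $c_3>0$ such that, if $b$ is a sufficiently large multiple of $4$ and $1\leq v\leq c_3b/\log b$, then there are at least $2^{vb/2}$ partial Hadamard matrices of size $v\times b$.
\end{proposition}

Fourier analysis was used to count partial Hadamard matrices in \cite{dLL10}, and an asymptotic formula is known when $b/v^3\to\infty$ \cite{Dav26}. That range would give only $2^{n^{4/3-o(1)}}$ graphs. We instead apply Fourier inversion to one row at a time, as is done for linear systems in \cite{KLP17,HR19}. If the rows chosen so far are pseudorandom, then the next row has many possible values and is essentially subgaussian. A martingale argument then shows that the rows remain pseudorandom.

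\subsection{Adding one row}

We need a positive function that agrees with the cosine near $0$. Let $f(y):=-\frac12\log(1-y)$ on $[0,1/2]$, and extend $f$ to $[0,1]$ by its second-order Taylor polynomial at $1/2$. Then $y/2\leq f(y)\leq-\frac12\log(1-y)$. The even $C^2$ function $\psi(y):=f(\sin^2y)$ therefore satisfies
\[
|\cos y|\leq e^{-\psi(y)}\leq e^{-(\sin^2y)/2}\qquad(y\in\R).
\]
When $|y|\leq\pi/4$, we have $e^{-\psi(y)}=\cos y$, $\psi(y)\leq y^2$, and $\psi''(y)\geq1$. Fix $\gamma\geq1$ such that $\psi\leq\gamma$ and $\psi''\geq1-\gamma$ everywhere, and put $\sigma:=e^\gamma$.

Throughout this section, $\varepsilon\in(0,1/2)$ is a constant that is sufficiently small in terms of $\gamma$. The constant $c_3$ is sufficiently small in terms of $\gamma$ and $\varepsilon$, and $b$ is a sufficiently large multiple of $4$. Define the lattice
\[
\Lambda_j:=\big\{\tfrac\pi2\z:\z\in\Z^j,\ z_1+\cdots+z_j\text{ is even}\big\}.
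\]

\begin{definition}\label{defn:good}
A $j\times b$ sign matrix $B$ is \emph{good} if it has the following properties:
\begin{itemize}
\item[(a)] $BB^T=bI$.
\item[(b)] Every submatrix formed by at most $2\varepsilon^2b$ columns has squared norm at most $b/(2\gamma)$.
\item[(c)] $\sum_{k=1}^b\sin^2([B^T\x]_k)\geq\varepsilon^2b/4$ whenever $\x\in\R^j$ has distance at least $\varepsilon$ from $\Lambda_j$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:row}
Let $B$ be a good $j\times b$ matrix with $1\leq j\leq c_3b/\log b$, and let $\rr$ be uniformly distributed on $\{-1,1\}^b$. Then:
\begin{itemize}
\item[(a)] $\Pr(B\rr=\0)\geq b^{-2j}$.
\item[(b)] $\Ex\big[e^{\h^T\rr}\mid B\rr=\0\big]\leq2e^{\sigma^2\|\h\|^2/2}$ for all $\h\in\R^b$.
\end{itemize}
\end{lemma}

\begin{proof}
Any two rows of $B$ differ in $b/2$ positions, which is an even number. The entries of $B\rr$ are thus even and congruent modulo $4$. It follows that $\x\mapsto e^{i\x^TB\rr}$ is a character of $\R^j/\Lambda_j$, and it is trivial exactly when $B\rr=\0$. Let $\mathcal V$ be the Voronoi cell of $\Lambda_j$ at $\0$, which has volume $|\mathcal V|\leq\pi^j$. Writing $\y:=B^T\x$, we get
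\begin{equation}\label{eq:fourier}
\Ex\big[e^{\h^T\rr}1_{\{B\rr=\0\}}\big]=\frac1{|\mathcal V|}\int_{\mathcal V}\prod_{k=1}^b\cosh(h_k+iy_k)\,d\x.
\end{equation}

Define $\Psi(\x):=\sum_k\psi(y_k)$ and $\mathcal I:=\int_{\mathcal V}e^{-\Psi}$. Let $\mathcal B\subseteq\mathcal V$ be the ball of radius $\varepsilon$ about $\0$, and let $\mathcal B_0$ be the part of $\mathcal B$ where $|y_k|\leq\pi/4$ for all $k$. We claim that $\mathcal B_0$ contributes at least $3\mathcal I/4$ to this integral.

The cube $[-1/b,1/b]^j$ lies in $\mathcal B_0$, and $\Psi(\x)\leq b\|\x\|^2\leq1$ there. Hence
\begin{equation}\label{eq:mass}
\mathcal I\geq e^{-1}(2/b)^j.
\end{equation}
By Definition~\ref{defn:good}(c), the contribution of $\mathcal V\setminus\mathcal B$ is at most $\pi^je^{-\varepsilon^2b/8}$. This is at most $\mathcal I/8$ because $c_3$ is small.

On $\mathcal B$ we have $\|\y\|^2\leq\varepsilon^2b$, so at most $2\varepsilon^2b$ indices satisfy $|y_k|>\pi/4$. If $B'$ consists of the corresponding columns of $B$, then Definition~\ref{defn:good}(b) gives
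\[
\nabla^2\Psi\succeq BB^T-\gamma B'(B')^T\succeq\tfrac b2I.
\]
The Brascamp--Lieb inequality \cite{BL76} implies that a probability density proportional to $e^{-\Phi}$ on a convex set, with $\nabla^2\Phi\succeq\lambda I$, has covariance at most $I/\lambda$. Apply this on $\mathcal B$ with $\Phi$ equal to $\Psi$ plus an arbitrary linear function. It shows that, for the density proportional to $e^{-\Psi}$ on $\mathcal B$, the logarithm of the moment generating function has Hessian at most $2I/b$. Since this density is even, it is $\sqrt{2/b}$-subgaussian. The columns of $B$ have norm $\sqrt j$, so this density gives $\mathcal B\setminus\mathcal B_0$ probability at most $2be^{-b/(8j)}\leq1/8$. This proves the claim.

The function $\prod_k\cos y_k$ equals $e^{-\Psi}$ on $\mathcal B_0$ and is at least $-e^{-\Psi}$ elsewhere. Equation~\eqref{eq:fourier} with $\h=\0$ therefore gives
\begin{equation}\label{eq:prob}
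\Pr(B\rr=\0)\geq\frac{\mathcal I}{2|\mathcal V|},
\end{equation}
and part~(a) follows from Inequality~\eqref{eq:mass}. For part~(b), we use
\[
|\cosh(h+iy)|^2=\cos^2y+\sinh^2h\leq e^{-2\psi(y)}\big(1+\sigma^2\sinh^2h\big)\leq e^{-2\psi(y)+\sigma^2h^2},
\]
where the last step holds because $1+\sigma^2\sinh^2h\leq(\cosh h)^{2\sigma^2}$. The quantity in Equation~\eqref{eq:fourier} is thus at most $e^{\sigma^2\|\h\|^2/2}\,\mathcal I/|\mathcal V|$. Dividing by Inequality~\eqref{eq:prob} completes the proof.
\end{proof}

\subsection{The random process}

\begin{proof}[Proof of Proposition~\ref{prop:hadamard}]
We choose rows $\rr_1,\ldots,\rr_v$ one at a time, and write $B_j$ for the matrix formed by the first $j$ of them. If $j\geq1$ and $B_j$ is good, then $\rr_{j+1}$ is uniform among the sign vectors orthogonal to its rows. Otherwise, $\rr_{j+1}$ is uniform on $\{-1,1\}^b$. In either case, its conditional distribution satisfies the bound of Lemma~\ref{lem:row}(b).

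Suppose that $j\leq v$, that each $\h_i$ is a function of $\rr_1,\ldots,\rr_{i-1}$, and that $\sum_{i\leq j}\|\h_i\|^2\leq\tau$ always. Taking conditional expectations one row at a time gives $\Ex\exp\big(\lambda\sum_{i\leq j}\h_i^T\rr_i\big)\leq2^ve^{\lambda^2\sigma^2\tau/2}$ for every real $\lambda$. For $a>0$, it follows that
\begin{equation}\label{eq:tail}
\Pr\Big(\sum_{i\leq j}\h_i^T\rr_i\geq a\Big)\leq2^v\exp\Big(-\frac{a^2}{2\sigma^2\tau}\Big).
\end{equation}

We first consider property~(b) of Definition~\ref{defn:good}. Put $q:=\lfloor2\varepsilon^2b\rfloor$. For fixed unit vectors $\x$ and $\y$, Inequality~\eqref{eq:tail} applies to $\x^TB_j\y$ with $\h_i=x_i\y$ and $\tau=1$. Take $a=\sqrt{b/(8\gamma)}$, and use a union bound over $j$, sets of $q$ columns, and $1/4$-nets. The probability that property~(b) fails for some $B_j$ is at most
\[
v\binom bq9^{v+q}\,2^v\exp\Big(-\frac b{16\gamma\sigma^2}\Big),
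\]
which is $o(1)$ because $\varepsilon$ is small and $v=o(b)$.

For property~(c), fix $\x\in\R^j$ at distance at least $\varepsilon$ from $\Lambda_j$. Write $\x=\frac\pi2\z+\w$ with $\z\in\Z^j$ and $|w_i|\leq\pi/4$. If $\sum_iz_i$ is odd, then $\prod_i\cos2x_i\leq0$. Otherwise $\|\w\|\geq\varepsilon$, and this product is at most $e^{-2\|\w\|^2}$. In both cases,
\begin{equation}\label{eq:product}
\prod_{i=1}^j\cos2x_i\leq1-\varepsilon^2.
\end{equation}
Define $\y^{(i)}:=\sum_{l\leq i}x_l\rr_l$ and $\phi_i:=\sum_k\cos2y^{(i)}_k$, so that $\phi_0=b$. Since $\rr_i$ is a sign vector,
\[
\phi_i=(\cos2x_i)\,\phi_{i-1}-(\sin2x_i)\,\rr_i^T\sin2\y^{(i-1)},
\]
where the sine of a vector is taken entrywise. Solving this recurrence gives
\[
\phi_j=b\prod_{i=1}^j\cos2x_i-\sum_{i=1}^j\omega_i\,\rr_i^T\sin2\y^{(i-1)},
\qquad\text{where }\omega_i:=\sin2x_i\prod_{l=i+1}^j\cos2x_l.
\]
The sum $\sum_i\omega_i^2$ telescopes to at most $1$, so Inequality~\eqref{eq:tail} applies with $\h_i=-\omega_i\sin2\y^{(i-1)}$ and $\tau=b$. Take $a=\varepsilon^2b/4$ and use Inequality~\eqref{eq:product}. Except with probability $2^v\exp(-\varepsilon^4b/(32\sigma^2))$, we get
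\begin{equation}\label{eq:sines}
\sum_k\sin^2\big([B_j^T\x]_k\big)=\frac{b-\phi_j}2\geq\frac{3\varepsilon^2b}8.
\end{equation}

By periodicity, it suffices to check property~(c) on $[0,\pi]^j$. Divide this set into at most $(4b^2)^j$ cubes of side at most $b^{-2}$. The left-hand side of Inequality~\eqref{eq:sines} varies by at most $1$ on each cube. It is thus enough to have that inequality at one point at distance at least $\varepsilon$ from $\Lambda_j$ in each cube that contains such a point. The probability that property~(c) fails for some $B_j$ is therefore at most
\[
v(8b^2)^v\exp\Big(-\frac{\varepsilon^4b}{32\sigma^2}\Big),
\]
which is $o(1)$ because $c_3$ is small.

With probability at least $1/2$, every $B_j$ has properties~(b) and~(c), and then every $B_j$ is good by induction. By Lemma~\ref{lem:row}(a), each such outcome has probability at most $2^{-vb}b^{v^2}$. There are thus at least $2^{vb-1}b^{-v^2}\geq2^{vb/2}$ of them.
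\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Consecutive even squares below $n$ differ by $O(\sqrt n)$. We can therefore write $n/4=v+b$, where $b$ is an even square and $c_3b/(2\log b)\leq v\leq c_3b/\log b$. For each $v\times b$ partial Hadamard matrix $B$, apply Lemma~\ref{lem:graph} to
\[
S:=\begin{bmatrix}0&B\\B^T&0\end{bmatrix}\qquad\text{and}\qquad T:=-(J_v\oplus J_b).
\]
The resulting graphs have order $n$ and a common spectrum, whose values are $n/2$, $\pm2\sqrt b$, $0$, $-2v$, and $-2b$. Different matrices $B$ give different labeled graphs. By Proposition~\ref{prop:hadamard}, we obtain at least $2^{vb/2}/n!=2^{\Omega(n^2/\log n)}$ isomorphism classes.

If $n$ is a power of $2$, instead let $b:=n/8$, let $v=4^a$ be the largest power of $4$ with $v\leq c_3b/\log b$, and let $g:=b/v$. Replace $B$ in the definition of $S$ by the $b\times b$ matrix $B\otimes\one_g$. The symmetric sign matrix $H:=(2I_4-J_4)^{\otimes a}$ has diagonal entries $1$ and satisfies $H^2=vI$, so we can take $T:=-I_2\otimes H\otimes J_g$. The nonzero eigenvalues of both $S$ and $T$ are now $\pm g\sqrt v$. The graphs thus have eigenvalues $n/2$, $\pm2g\sqrt v$, and $0$, and they are counted as before.
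\end{proof}

\section{Graphs with many distinct eigenvalues}\label{sec:distinct}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
Define
\[
j:=s^2,\qquad\alpha:=s(j+1),\qquad\beta:=s(2j+1),\qquad D:=2j^2+2j+1,\qquad a:=D-\alpha-\beta.
\]
Then $n=a+2\alpha+2\beta$, $a=n-O(n^{3/4})$, and
\begin{equation}\label{eq:dioph}
\alpha\beta=j(D+j)=(j+1)(D-j-1).
\end{equation}

Let $F$ be the given graph. After adding an isolated vertex if necessary, we may write $a=k+2t$ for a positive integer $t$. Consider the operation of adding an isolated vertex and then a dominating vertex. On $\one^\perp$, it increases each Laplacian eigenvalue by $1$ and creates two new eigenvalues, namely $1$ and the new order. Applying it $t$ times to $F$ gives a Laplacian integral graph $F'$ of order $a$. Its eigenvalues on $\one^\perp$ include the $2t$ distinct values $1,\ldots,t$ and $k+t+1,\ldots,k+2t$.

Take independent sets $A_1,A_2$ of size $\alpha$ and $B_1,B_2$ of size $\beta$. Form $G$ from these sets and $F'$ by adding all edges between $A_i$ and $B_i$, between $B_i$ and $F'$ (for $i=1,2$), and between $B_1$ and $B_2$. The five parts are joined in the pattern of the bull graph, which is connected and self-complementary, so $G$ is indecomposable.

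Vectors that are supported on one part and sum to zero contribute the Laplacian eigenvalues $\beta$, $D$, and $2\beta+\lambda$, where $\lambda$ runs over the eigenvalues of $F'$ on $\one^\perp$. It remains to consider vectors that are constant on each part. On those that are symmetric and antisymmetric under interchanging the indices $1$ and $2$, the Laplacian acts as
\[
\begin{bmatrix}\beta&-\beta&0\\-\alpha&\alpha+a&-a\\0&-2\beta&2\beta\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}\beta&-\beta\\-\alpha&D+\beta\end{bmatrix},
\]
respectively. With $p(x):=(x-\beta)(x-\beta-D)$, their characteristic polynomials are $x(p(x)+\alpha\beta)$ and $p(x)-\alpha\beta$. By Equation~\eqref{eq:dioph}, the roots are
\[
0,\qquad\beta+j+1,\qquad\beta+D-j-1,\qquad\beta-j,\qquad\beta+D+j.
\]
Hence $G$ is Laplacian integral, with at least $2t=n-k-O(n^{3/4})$ distinct eigenvalues.
\end{proof}

\end{document}
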